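# Topological rigidity of the complex of discrete Morse functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capitelli and Minian proved that a finite connected simplicial complex $K$ is determined by the isomorphism type of its complex of discrete Morse functions $\mathfrak M(K)$. We show that the 1-skeleton of $\mathfrak M(K)$ suffices, for every finite $K$ without isolated vertices. Our main result is that in high dimensions the simplicial structure of $\mathfrak M(K)$ is not needed at all. Among complexes whose maximal simplices have at least 30 vertices, $K$ is determined up to isomorphism by the *homeomorphism type* of $\mathfrak M(K)$. The same holds for 4-connected graphs.

## 1. Introduction

All complexes are finite. The complex of discrete Morse functions $\mathfrak M(K)$, introduced by Chari and Joswig [2], has the edges of the Hasse diagram of $K$ as vertices and the acyclic matchings as simplices. For a graph it is the complex of rooted forests studied by Kozlov [6].

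### Previous results

The best reconstruction theorem known to me is the following.

**Theorem (Capitelli–Minian [1]).** *If $K$ and $L$ are connected simplicial complexes and $\mathfrak M(K)$ is simplicially isomorphic to $\mathfrak M(L)$, then $K\cong L$.*

They prove the same for connected multigraphs, and they show that the homotopy type of $\mathfrak M(K)$ does not determine even the homotopy type of $K$. Lin and Scoville [7] computed $\operatorname{Aut}\mathfrak M(K)$ for connected $K$ and identified it with the automorphism group of the Hasse graph. Work on the space $|\mathfrak M(K)|$ has concerned its connectivity and homotopy type; see [8, 9]. I know of no earlier result that recovers $K$ from this space.

### New results

The first result strengthens the Capitelli–Minian theorem in all dimensions.

**Theorem 1.** *Let $K,L$ be simplicial complexes without isolated vertices, not necessarily connected. If the 1-skeleta of $\mathfrak M(K)$ and $\mathfrak M(L)$ are isomorphic, then $K\cong L$. Every isomorphism of these 1-skeleta extends to an isomorphism $\mathfrak M(K)\to\mathfrak M(L)$.*

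Isolated vertices must be excluded because they do not affect $\mathfrak M(K)$. The main result replaces isomorphism by homeomorphism.

**Theorem 2.** *Suppose that each of $K$ and $L$ is either*

* *(a) a simplicial complex whose maximal simplices all have at least 30 vertices, or*
* *(b) a 4-connected simple graph.*

*If $|\mathfrak M(K)|$ and $|\mathfrak M(L)|$ are homeomorphic, then $K\cong L$. Moreover, every homeomorphism between them maps vertices to vertices and edges to edges, and agrees on vertices with a simplicial isomorphism.*

The homeomorphism need not be piecewise linear, and no connectivity is assumed in (a).

**Corollary 3.**

1. *Non-isomorphic triangulations of compact manifolds of dimension at least 29 have non-homeomorphic complexes of discrete Morse functions.*
2. *Let $\Delta$ be a simplex with 29 vertices. Arbitrary nonempty complexes $K,L$ are isomorphic if and only if $|\mathfrak M(K*\Delta)|$ and $|\mathfrak M(L*\Delta)|$ are homeomorphic.*
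3. *For $K$ as in Theorem 2, the mapping class group of $|\mathfrak M(K)|$ retracts onto $\operatorname{Aut}\mathfrak M(K)$.*

Theorem 2 fails in the generality of Theorem 1. For the star $K_{1,3}$, the complex $\mathfrak M(K_{1,3})$ is a triangle with a triangle attached to each side, hence a disc. The complex $\mathfrak M(K_{1,2}\sqcup K_{1,1})$ is the join of an arc with two points, which is also a disc. I have not optimized the constant 30, and I do not know whether the homeomorphism type determines $K$ among all connected complexes.

### Method

For thick buildings, topological rigidity follows because branching makes the walls between chambers visible; compare [3, Proposition 3.1]. A version of that argument handles case (b). In general, however, $\mathfrak M(K)$ is not pure, and it has walls lying in exactly two maximal simplices, which are topologically invisible.

For case (a) we single out a special kind of wall whose link cannot change along its topological stratum (Section 5). We then construct enough such walls to isolate every vertex and every edge (Sections 6 and 7). The constructions use the standard device of matching along a fixed vertex; see [5].

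## 2. Conventions

A *cell* is a nonempty simplex of $K$. The word *face* is reserved for simplices of $\mathfrak M(K)$. We write $g+w$ and $g-w$ for adding an element to, or deleting it from, a set $g$.

If $g\subset g'$ are cells with $|g'|=|g|+1$, then $g$ is a *facet* of $g'$, and $g'$ is a *cofacet* of $g$. The two cells are *neighbours* in the Hasse graph $H(K)$. We call $(g,g')$ a *pair*, with *lower cell* $g$, *upper cell* $g'$ and *level* $|g|$.

A *matching* is a set of pairs no two of which share a cell. It *covers* the cells occurring in it. In a matching, there is a *step* from $(g,g')$ to a different pair $(h,h')$ if $h$ is a facet of $g'$. A *cycle* is a directed cycle of steps, and a matching without cycles is *acyclic*. The faces of $\mathfrak M(K)$ are the acyclic matchings.

We use three elementary facts.

* **(F1)** Steps preserve the level.
* **(F2)** A cycle has at least three pairs. Indeed, if two pairs stepped to each other, both upper cells would equal the union of the two lower cells.
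* **(F3)** There is no step between pairs $(g,g+z)$ and $(h,h+z)$ that add the same vertex $z$. Indeed, $g$ is the only facet of $g+z$ avoiding $z$.

## 3. Proof of Theorem 1

By (F2), two pairs span an edge of $\mathfrak M(K)$ exactly when they share no cell. So the complement of the 1-skeleton is the line graph of $H(K)$.

The graph $H(K)$ is bipartite, and each of its components has at least two edges. The maximal cliques of its line graph are therefore the stars of the vertices of degree at least two. An edge of $H(K)$ lies in one such clique if it has an end of degree one, and in two otherwise. Hence every isomorphism of the 1-skeleta is induced by a graph isomorphism $F:H(K)\to H(L)$. This is the triangle-free case of Whitney's theorem [10].

Since $F$ matches components, and acyclicity is checked componentwise, we may assume that $K$ and $L$ are connected. Call a pair $(g,g')$ *reversed* if $F(g)\supset F(g')$. We show that either all pairs are reversed or none is. Write $p\to w$ for the pair $(\{p\},\{p,w\})$.

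**(i) For $p\in g$, the pair $(g,g+w)$ is reversed if and only if $p\to w$ is.** Every 4-cycle of a Hasse graph has the form $h,\ h+r,\ h+r+s,\ h+s$. Since $F$ maps 4-cycles to 4-cycles, opposite edges of a 4-cycle are both reversed or both not reversed. Now delete the vertices of $g-p$ one at a time.

**(ii) If $p\to w$ is reversed, so is $w\to p$.** Otherwise $F(w)\subset F(pw)\subset F(p)$, so $F(w)$ and $F(p)$ have a second common neighbour. But $p$ and $w$ have only one.

**(iii) If $p\to w$ is reversed, so is every $p\to w'$.** Otherwise $F(pw)\subset F(p)\subset F(pw')$. Then $pw$ and $pw'$ have a second common neighbour, which must be a triangle $pww'$. By (i), $w'\to w$ is reversed and $w\to w'$ is not. This contradicts (ii).

By connectedness, $F$ is an isomorphism or an anti-isomorphism of the posets of cells. It therefore preserves all steps or reverses all steps, and so induces an isomorphism $\mathfrak M(K)\to\mathfrak M(L)$. If $F$ preserves order, then $K\cong L$.

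Suppose that $F$ reverses order. Then the link of each vertex $p$ of $K$ is the boundary of a simplex with $|F(p)|\ge2$ vertices. If this number is always 2, then $K$ is a cycle graph.

Otherwise $\operatorname{lk}p=\partial S$ for some $p$ and some $S$ with $|S|\geq3$. For $w\in S$, the link of the edge $pw$ is $\partial(S-w)$, which forces $\operatorname{lk}w=\partial(S-w+p)$. By connectedness, $K=\partial(S+p)$.

In both cases the poset of cells of $K$ is self-dual, so again $K\cong L$. ∎

## 4. Invariant sets, and the case of graphs

Let $X$ be a finite complex. An *isotopy* is a continuous family of self-homeomorphisms of $|X|$ starting at the identity. A subset of $|X|$ is *invariant* if every isotopy preserves it.

Intersections, differences, closures and path components of invariant sets are invariant. A homeomorphism $|X|\to|Y|$ carries invariant sets to invariant sets.

Any two points of an open simplex $\tau^\circ$ are related by an isotopy: move the new vertex of a stellar subdivision of $\tau$. So every invariant set is a union of open simplices, and every closed invariant set is a subcomplex.

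Call $X$ *rigid* if each vertex and each open edge is invariant.

**Lemma 4.** *A homeomorphism between rigid complexes induces an isomorphism of their 1-skeleta.*

*Proof.* In a rigid complex the vertices are exactly the invariant points, so they are mapped bijectively to vertices. The image of an open edge is a connected one-dimensional union of open simplices containing no vertex. It is therefore an open edge. The same applies to the inverse map. ∎

By Lemma 4 and Theorem 1, Theorem 2 follows once we prove that $\mathfrak M(K)$ is rigid in cases (a) and (b).

Let $C_d$ be the union of $d$ rays with a common origin $0$, with $C_0$ a point. At a point of $\mathbb R^m\times\{0\}$, the local homology of $\mathbb R^m\times C_d$ in degree $m+1$ has rank
$$\max(d-1,0).\tag{1}$$

**Proposition 5.** *If $G$ is a 4-connected simple graph, then $X=\mathfrak M(G)$ is rigid.*

*Proof.* The faces of $X$ are the rooted forests in $G$, with arcs $p\to q$ pointing towards the roots. If $G$ has $n$ vertices, then $\dim X=n-2$.

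Put $X_{n-2}=X$. For $j\geq1$, let $X_{j-1}$ be the closure of the set of points of $X_j$ at which the local homology of $X_j$ in degree $j$ has rank at least 2. Inductively, $X_j$ is an invariant subcomplex of dimension at most $j$. By (1), a $(j-1)$-face lying in at least three $j$-faces of $X_j$ belongs to $X_{j-1}$.

Call a face *special* if it consists of a rooted tree $T$ with at least one arc, possibly together with one arc $p\to q$ vertex-disjoint from $T$. We show by downward induction on $j$ that every special $j$-face lies in $X_j$. This is clear for spanning trees. For any other special face, it suffices to find three special faces obtained by adding one arc.

* If there is no extra arc, take three edges of $G$ joining $V(T)$ to its complement.
* If there is an extra arc $p\to q$, take three such edges in the 3-connected graph $G-p$. The complement of $V(T)$ in this graph is nonempty because it contains $q$.

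Adding any one of these edges, directed towards $T$, gives a special face.

All vertices and edges of $X$ are special. So $X_0$ and $X_1$ are the 0-skeleton and the 1-skeleton of $X$, and $X$ is rigid. ∎

## 5. Walls whose links cannot change

Let $K$ be any complex and $X=\mathfrak M(K)$. Call a nonempty face $\rho$ a *binding* at a cell $c$ if the vertex set $N$ of $\operatorname{lk}\rho$ has the form $N^-\sqcup N^+$, where

* every pair in $N^-$ has upper cell $c$;
* every pair in $N^+$ has lower cell $c$;
* $|N^-|\ge2$ and $|N^+|\geq2$.

All pairs in $N$ share the cell $c$, so the link consists of $k=|N|\geq4$ isolated points.

**Lemma 6.** *Let $\rho=\tau+p$ be a binding with link $N$, and let $k=|N|$. Suppose that $\Theta=\operatorname{lk}\tau$ is a graph in which $p$ and one other vertex $p'$ have degree $k$, and all other vertices have degree 2. Suppose also that every circuit of $\Theta$ passes through $p'$. Then $\operatorname{lk}(\tau+p')=N$.*

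*Proof.* Call a vertex of $\Theta$ *outer* if it is a pair not involving $c$. Every vertex adjacent to a member of $N$ is outer. The vertex $p$ is adjacent to all of $N$.

We claim that every outer vertex $q$ is adjacent to all of $N^+$ or to all of $N^-$. Suppose that $q$ has level less than $|c|$, and let $n\in N^+$. Then $q$ and $n$ share no cell and have different levels. Since $\tau+q$ and $\tau+n$ are acyclic, so is $\tau+q+n$, by (F1). If $q$ has level at least $|c|$, the same argument applies to $N^-$.

Suppose that $p'\in N$. Then $p'$ is adjacent to at least three outer vertices other than $p$. Two of them are adjacent to the whole of the same set, $N^+$ or $N^-$. A member of that set other than $p'$ is adjacent to these two vertices and to $p$, although it has degree 2. Hence $p'\notin N$.

Now let $n\in N$. It has degree 2, so it is adjacent to an outer vertex $q\neq p$. By the claim, $p$, $q$ and two members of $N$ form a circuit. This circuit contains $p'$, so $q=p'$. Thus $p'$ is adjacent to all of $N$. Since it has degree $k$, it is adjacent to nothing else. ∎

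**Proposition 7.** *Let $\rho$ be a binding with link $N$. Then $\rho$ lies in an invariant subcomplex $A$ of $X$ such that no vertex of $A$ shares a cell with a member of $N$.*

*Proof.* Put $m=\dim\rho$ and $k=|N|$. A *book chart* is an open subset of $|X|$ identified with $\mathbb R^m\times C_k$. Its *spine* is $\mathbb R^m\times\{0\}$, and its *pages* are the $k$ components of the complement of the spine. The closure of each page contains the whole spine.

Let $B$ be the union of the spines of all book charts. This set is invariant and contains $\rho^\circ$. By (1), it meets each book chart exactly in the spine, so it is an $m$-manifold. Let $B_0$ be its component containing $\rho^\circ$, and let $A$ be the closure of $B_0$. Then $A$ is an invariant subcomplex, and it is the union of the closed $m$-faces whose interiors lie in $B_0$. It suffices to show that all these $m$-faces have link $N$.

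A connected $m$-manifold cannot be separated by a subset of dimension at most $m-2$ [4, Chapter IV]. So any two of these $m$-faces are joined by a chain of them in which consecutive members share an $(m-1)$-face with interior in $B_0$.

Let $\tau+p$ and $\tau+p'$ be consecutive members of such a chain, and suppose that $\operatorname{lk}(\tau+p)=N$. We check the hypotheses of Lemma 6 for $\Theta=\operatorname{lk}\tau$.

The open star $U$ of $\tau$ is the product of $\tau^\circ$ with the open cone on $|\Theta|$. Choose a book chart $O\subset U$ whose spine meets $\tau^\circ$. Then $O$ meets the interior of every face containing $\tau$. Since $\dim O=m+1$, the complex $\Theta$ is a graph.

If a vertex $q$ of $\Theta$ has degree $d$, the points of $(\tau+q)^\circ$ have neighbourhoods $\mathbb R^m\times C_d$. Some of these points lie in $O$, so (1) gives $d\in\{2,k\}$. They lie in $B$ exactly when $d=k$. Thus $B\cap U\cong\mathbb R^{m-1}\times C_j$, where $j$ is the number of vertices of degree $k$. Since $B$ is an $m$-manifold, $j=2$. These two vertices are $p$ and $p'$.

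Finally, suppose that a circuit $Z$ of $\Theta$ avoids $p'$. Its vertices other than $p$ have degree 2, so $|Z|\setminus\{p\}$ is a component of $|\Theta|\setminus\{p,p'\}$. The corresponding component $E$ of $U\setminus B$ meets $O$, and therefore contains a page of $O$. Hence $\overline E$ contains the spine of $O$, which meets $(\tau+p')^\circ$. But $\overline E\subset|\tau*Z|$, which is disjoint from $(\tau+p')^\circ$. This is a contradiction.

Lemma 6 now gives $\operatorname{lk}(\tau+p')=N$. ∎

## 6. Reduction to a matching problem

A *cross* consists of a cell $c$, its *centre*, and four *tips*: two facets and two cofacets of $c$. Its *arms* are the four pairs formed by $c$ and a tip. An acyclic matching $\mu$ *shields* the cross if the following hold.

* **(S1)** The matching $\mu$ covers none of the five cells of the cross, and it covers every neighbour of a tip other than $c$.
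* **(S2)** If $\mu'\supseteq\mu$ is a matching covering none of the five cells, and $n$ is an arm, then no cycle of $\mu'+n$ passes through $n$.

**Lemma 8.** *A matching that shields a cross is contained in a binding whose link contains the four arms.*

*Proof.* Extend the matching to a face $\rho$ that is maximal among faces covering none of the five cells. By (S2), the arms belong to $\operatorname{lk}\rho$. By maximality, every vertex of this link involves one of the five cells. By (S1), it then involves $c$. ∎

**Proposition 9.** *Suppose that every maximal cell of $K$ has at least 30 vertices. Let $\sigma$ be a matching with at most two pairs, and let $x$ be a pair whose cells are not covered by $\sigma$. Then some $\mu\supseteq\sigma$ shields a cross that has a cell of $x$ as a tip.*

This is proved in Section 7. We first deduce the main results.

*Proof of Theorem 2.* It remains to prove that $X=\mathfrak M(K)$ is rigid in case (a). Let $\sigma$ be a vertex or an edge of $X$. For each vertex $x$ of $\operatorname{lk}\sigma$, Proposition 9, Lemma 8 and Proposition 7 give an invariant subcomplex that contains $\sigma$ but not $x$. The intersection $A_\sigma$ of these subcomplexes is invariant, and $\sigma$ is a maximal face of it.

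If $\sigma$ is a vertex, it is a component of $A_\sigma$, so it is invariant. If $\sigma$ is an edge, then $\sigma^\circ$ is a component of the invariant set $A_\sigma\setminus X^{(0)}$, so it is invariant too. ∎

*Proof of Corollary 3.* Part 1 holds because triangulations of manifolds are pure.

For part 2, a homeomorphism gives $K*\Delta\cong L*\Delta$ by Theorem 2. Every complex is uniquely the join of the simplex on its cone vertices with a complex having no cone vertex. So the factor $\Delta$ cancels. The converse is clear.

For part 3, send a homeomorphism to the automorphism with the same action on vertices. This is a homomorphism, it is constant on isotopy classes, and it is the identity on $\operatorname{Aut}\mathfrak M(K)$. ∎

## 7. Proof of Proposition 9

Either the upper cell of $x$ has at most 15 vertices, or its lower cell has at least 15. In each case we define $\mu$ by adding a list of pairs to $\sigma$. Since $|\sigma|\le 2$, fact (F2) gives:

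* **(F4)** A pair of $\sigma$ with no step to or from an added pair lies on no cycle of $\mu$.

### Case 1: the upper cell $y$ of $x$ has $2\le|y|\le15$

Call a pair of $\sigma$ *near* if its upper cell has at most five vertices outside $y$, and *far* otherwise. Let $W$ be the set of vertices outside $y$ that occur in near pairs. Then $|W|\le10$.

In a maximal cell containing $y$, choose distinct vertices $b,u,v,f\notin y\cup W$. Choose distinct $a,z\in y$. Put
$$\alpha=y-a,\qquad [S]=\alpha\cup S,\qquad R=y\cup W\cup\{b,u,v,f\}.$$
We write sets $S$ as words. Note that $z\in\alpha$ and $|R|\le29$.

The cross has centre $c=[ab]$ and tips
$$[a]=y,\qquad [b],\qquad [abu],\qquad [abv].$$
Add the following pairs to $\sigma$.

* **(P1)** $([u],[au])$, $([v],[bv])$, $([av],[auv])$, $([bu],[buv])$ and $([abuv],[abuvf])$.
* **(P2)** $(g,g+a)$, for each $g\subseteq[buv]$ that meets $\{b,u,v\}$ and does not contain $\alpha$.
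* **(P3)** $(h+w-z,\ h+w)$, for $h\in\{[b],[uv],[abu],[abv]\}$ and $w\notin[abuv]$ with $h+w\in K$.
* **(P4)** $(y-e,\ y-e+f)$, for each $e\in y$ such that $\sigma$ does not cover $y-e$.
* **(P5)** $(y+w,\ y+w+w^*)$, for each $w\in W+f$ such that $y+w$ is a cell not covered by $\sigma$. Here $w^*\notin R$ is chosen in a maximal cell containing $y+w$, which is possible since $|R|\le 29$.
* **(P6)** $(y+w-z,\ y+w)$, for each $w\notin R$ with $y+w\in K$.

**The result $\mu$ is a matching.** The cells in (P1)–(P3) meet $\{b,u,v\}$. The cells in (P4)–(P6) and in near pairs do not.

In the first group, the cells of (P1) contain $\alpha$. Those of (P2) lie in $[abuv]$ and do not contain $\alpha$. Those of (P3) neither lie in $[abuv]$ nor contain it. So these families are disjoint, and there are no repetitions within them.

In the second group, (P4)–(P6) use distinct cells. Each of these cells either contains a vertex outside $y\cup W$, and so is not in a near pair, or was required to be uncovered by $\sigma$.

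Finally, all added cells and all cells of the cross have at most four vertices outside $y$. The cells of far pairs have at least five.

**Acyclicity.** Every facet of the upper cell of a far pair has at least five vertices outside $y$. So there are no steps between far pairs and added pairs, and by (F4) we may disregard far pairs.

The families (P4), (P5), (P6) have three different levels, and their cells avoid $b,u,v$. No step leaves a pair in these families:

* From (P4), the next lower cell would contain $f$. No lower cell of (P4) or of a near pair does.
* From (P5), it would contain $w^*\notin R$. No lower cell of (P5) or of a near pair does.
* From (P6), a step within (P6) is excluded by (F3). The next lower cell would equal $y$ or contain $w\notin R$, which excludes near pairs.

A near pair can step only to a near pair or to (P4)–(P6). Hence any cycle lies in (P1)–(P3).

There are no steps within (P2) or within (P3), by (F3), and none within (P1), by inspection. There are no steps from (P2) to (P1) or (P3), because the upper cells of (P2) lie in $[abuv]$ and do not contain $\alpha$. There are none from (P1) to (P3): the first four pairs of (P1) lie in $[abuv]$, and the fifth has a higher level than every pair of (P3). So $\mu$ is acyclic.

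**Condition (S1).** The five cells of the cross are uncovered. The neighbours of the tips, other than $c$, are covered as follows. Here $e\in\alpha$ and $w\notin[abuv]$.

| Neighbours | Covered by |
|---|---|
| $[au],[av],[bu],[bv],[abuv]$ | (P1) |
| $[b]-e,\ [abu]-e,\ [abv]-e$ | (P2) |
| $[b]+w,\ [abu]+w,\ [abv]+w$ | (P3) |
| $\alpha,\ y-e$ | $\sigma$ or (P4) |
| $y+w$ | $\sigma$, (P5) or (P6) |

**Condition (S2).** Let $\mu'$ and $n$ be as in (S2). The cell $[uv]$ is uncovered by $\mu$, and all its cofacets are covered by (P1) and (P3). So $[uv]$ is not a lower cell of $\mu'$.

We follow all paths of steps starting at $n$. Again $e$ ranges over $\alpha$.

* Suppose the upper cell of $n$ is $c$. Its facets are tips or the upper cells $[ab]-e$ of (P2). No step leaves $n$.
* Suppose it is $[abv]$. Its facets $[bv]$ and $[abv]-e$ are upper cells, so the only step leads to $([av],[auv])$. The other facets of $[auv]$ are $[uv]$ and the upper cells $[au]$ and $[auv]-e$. The path stops.
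* Suppose it is $[abu]$. In the same way, the only step leads to $([bu],[buv])$. The only further steps lead to the pairs $([buv]-e,[abuv]-e)$. All other facets of $[abuv]-e$ are upper cells of (P2). The path stops.

No path returns to $n$, so (S2) holds.

### Case 2: the lower cell $y$ of $x$ has $|y|\geq15$

Write $x=(y,y+v)$. For a cell $g$, put $\delta(g)=|y\setminus g|$. Now call a pair of $\sigma$ *near* if its lower cell has $\delta\le5$, and *far* otherwise.

Since $|y|\geq15$, we can choose a five-element set $D=\{a,b,u,f,z\}\subset y$ contained in both cells of every near pair. Put
$$\langle S\rangle=(y+v)\setminus S.$$
The cross has centre $c=\langle uv\rangle$ and tips
$$\langle v\rangle=y,\qquad\langle u\rangle,\qquad\langle auv\rangle,\qquad\langle buv\rangle.$$

Call $\langle af\rangle$ and $\langle bf\rangle$ the *spare cells*. The *core* consists of thirteen cells: the five cells of the cross, the two spare cells, and the six cells in (Q1) below. All core cells contain $z$ and have $\delta\le3$. We need the following observation.

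**(∗)** *No core cell is covered by $\sigma$. No core cell other than $y$ is a facet of a cell covered by $\sigma$.*

Indeed, a cell with $\delta\le3$ that is covered by $\sigma$ belongs to a near pair, so it contains $D$. A core cell other than $y$ misses a vertex of $D$ and contains $y\setminus D$. So any cofacet of it that contains $D$ equals $y$ or $y+v$. Neither of these is covered by $\sigma$.

Add the following pairs to $\sigma$.

* **(Q1)** $(\langle au\rangle,\langle a\rangle)$, $(\langle bv\rangle,\langle b\rangle)$ and $(\langle abuv\rangle,\langle abu\rangle)$.
* **(Q2)** The six pairs
$$\begin{gathered}
(\langle afz\rangle,\langle az\rangle),\qquad(\langle auz\rangle,\langle uz\rangle),\\
(\langle bfz\rangle,\langle bz\rangle),\qquad(\langle bvz\rangle,\langle vz\rangle),\\
(\langle auvz\rangle,\langle uvz\rangle),\qquad(\langle abuvz\rangle,\langle buvz\rangle).
\end{gathered}$$
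* **(Q3)** $(g-z,g'-z)$, for each $(g,g')\in\sigma$ with $\delta(g)\le2$.
* **(Q4)** $(g-z,g)$, for each cell $g\ni z$ with $\delta(g)\le3$ that is neither in the core nor covered by $\sigma$.

**The result $\mu$ is a matching.** All added cells have $\delta\le4$, whereas the cells of far pairs have $\delta\geq5$. Among the added pairs and near pairs, the cells containing $z$ are distinct, by (∗) and the definition of (Q4). The cells avoiding $z$ arise by deleting $z$ from distinct cells: core cells in (Q2), cells of $\sigma$ in (Q3), and other cells in (Q4).

By construction we have:

**(∗∗)** *Among the cells containing $z$ with $\delta\le3$, exactly the five cells of the cross and the two spare cells are uncovered by $\mu$.*

**Acyclicity.** The lower cell of a far pair has $\delta\geq6$, so it is not a facet of an added cell. The facets of its upper cell have $\delta\geq5$, so they are not added cells. By (F4), we may disregard far pairs.

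Let $g$ be an upper cell containing $z$. Then $g-z$ is not the lower cell of a different pair. For (Q4), it is the lower cell of the same pair. For (Q1) or a near pair, it is an upper cell of (Q2) or (Q3), or it occurs in no added or near pair.

So once a path reaches an upper cell containing $z$, both cells of every later pair contain $z$. Any cycle therefore lies in $\sigma\cup\text{(Q1)}$ or in $\text{(Q2)}\cup\text{(Q3)}$.

By (∗), there are no steps from $\sigma$ to (Q1). Adding $z$ back to all cells, (∗) also shows that there are none from (Q3) to (Q2). The sets $\sigma$ and (Q3) have at most two pairs each, so they are acyclic. There are no steps within (Q1). Within (Q2), the only steps go from left to right in each of the first two displayed rows. So $\mu$ is acyclic.

**Condition (S1).** The five cells of the cross are uncovered. Each tip $h$ has $\delta(h)\le2$, and its neighbour $h-z$ is covered by (Q2). Its other neighbours contain $z$ and have $\delta\le3$. None of them is a tip or a spare cell. By (∗∗), all of them except $c$ are covered.

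**Condition (S2).** Let $\mu'$ and $n$ be as in (S2). By (∗∗), all cofacets of the spare cells are covered by $\mu$. So neither spare cell is a lower cell of $\mu'$.

Suppose first that the upper cell of $n$ is $c$. The facet $\langle uvz\rangle$ is an upper cell of (Q2). Every other facet of $c$ that is not a tip contains $z$, has $\delta=2$ and is not in the core. It misses $u$, so it is not covered by $\sigma$. Hence it is an upper cell of (Q4), and no step leaves $n$.

Now suppose that the upper cell of $n$ is $\langle u\rangle$ or $\langle v\rangle$, and that a cycle passes through $n$. Follow the cycle from $n$. We claim that each subsequent pair is

* $(\langle au\rangle,\langle a\rangle)$ or $(\langle bv\rangle,\langle b\rangle)$, or
* a pair of $\sigma$ whose lower cell has $\delta\le2$.

Let $g$ be the upper cell of $n$ or of a pair already shown to be of this form. Then $z\in g$, $\delta(g)\le2$, and $g-z$ is an upper cell of (Q2) or (Q3). So the next lower cell contains $z$ and has $\delta\le3$. It is not a spare cell, a tip or an upper cell of (Q4). Hence the next pair belongs to (Q1), belongs to $\sigma$, or is $n$.

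* It is not $n$. The cell $c$ is not a facet of $\langle a\rangle$ or $\langle b\rangle$, and by (∗) it is not a facet of a cell covered by $\sigma$.
* If it belongs to (Q1), it is one of the two pairs named in the claim, by (F1).
* If it belongs to $\sigma$, it is near, so $g\supseteq D$. Thus $g$ is $y$ or the upper cell of the other pair of $\sigma$. The first pair of $\sigma$ on the path therefore has a lower cell with $\delta=1$, and the second has a lower cell with $\delta\le2$.

This proves the claim. The path never returns to $n$, which is a contradiction. So (S2) holds, and Proposition 9 is proved. ∎
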